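# Trapped shelf waves on curved coasts: arbitrary monotone depth, and capes without small curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Levitin and Parnovski proved that a curved coast traps a continental shelf wave if the depth is log-concave and the curvature satisfies a smallness condition. We show that log-concavity is unnecessary: the theorem holds, with a better constant, for every monotone depth profile. For capes it also holds with the exact open-ocean condition. For log-concave depth we show that smallness is unnecessary for capes: every cape admissible in their setting traps a wave. We also prove a converse for a class of profiles that includes exponential and linear shelves.

## 1. Setting and results

### 1.1. The problem

Let $\xi$ be arc length along the coast, $\eta$ the distance offshore, and $\delta$ the width of the shelf. Let $\gamma\in C_c^\infty(\mathbb R)$ be the curvature of the coast, and put $p=1+\eta\gamma(\xi)$. We assume $A:=\delta\max(-\gamma)<1$.

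A *cape* is a coast with $\gamma\ge0$ and $0<\int\gamma\le\pi$. The upper bound is automatic if the coast does not cross itself.

The depth is $H=e^{\beta(\eta)}$. Throughout,
$$\beta\in C^1[0,\delta],\qquad \beta'\ge0,\qquad\beta'\not\equiv0,\qquad w:=e^{-\beta}.$$

We consider two problems.

* **(N)** Here $I=(0,\delta)$. This is the problem of [1], with a Neumann condition at the shelf edge.
* **(O)** Here $I=(0,\infty)$, $\beta(\eta)=\beta(\delta)$ for $\eta\ge\delta$, and the coast is a cape. The coordinates then cover the whole sea. This is the "unapproximated problem" left aside in [1].

On $\mathbb R\times I$ define
$$L_\gamma[\Phi]=\iint w\big(p^{-1}|\Phi_\xi|^2+p|\Phi_\eta|^2\big)\,d\xi\, d\eta,\qquad M[\Phi]=\iint \beta' w\operatorname{Im}(\bar\Phi\Phi_\xi)\,d\xi\, d\eta .$$
Let $\mathcal H$ be the Hilbert space of functions that vanish at $\eta=0$ and have finite norm $L_\gamma^{1/2}$. By the Poincaré inequality across the shelf, $M$ defines a bounded self-adjoint operator on $\mathcal H$. Its spectrum is that of the pencil $\omega L_\gamma-M$, and complex conjugation shows that it is symmetric about $0$.

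The top of the essential spectrum is the cut-off frequency
$$\Omega=\sup_{k>0}\ \sup_{\psi\in H^1(I),\ \psi(0)=0}\ \frac{k\int\beta' w|\psi|^2}{\int w(|\psi'|^2+k^2|\psi|^2)}\tag{1}$$
(see Lemma 1). We say that the coast **traps** if the pencil has an isolated eigenvalue $\omega>\Omega$ of finite multiplicity.

Fix a maximiser $(k,\psi)=(\alpha,\phi)$ of (1) with $\phi>0$ and $\int w\phi^2=1$. Its existence is shown in Section 2. Put
$$m=\int\eta w\phi^2,\qquad \ell^2=\int(\eta-m)^2w\phi^2,\qquad \mu=\int\eta w(\alpha^2\phi^2-\phi'^2).$$
These numbers do not depend on the coast.

### 1.2. Previous results

Johnson, Levitin and Parnovski [1] work with (N) under the standing assumption $\delta\max|\gamma|\le A_0<1$. Their main theorem reads as follows.

> If $\beta'>0$, $\beta''<0$ and $\int\gamma>C_\beta\int\gamma^2$, where $C_\beta=\dfrac{\alpha^2(\ell^2+m^2)}{(1-A_0)\mu}$, then the coast traps.

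Later papers [2–5] treat further geometries and boundary conditions, including the open ocean, by asymptotic and numerical methods. To my knowledge the theorem above is still the best rigorous existence result for this problem.

For the Laplacian in a curved Dirichlet–Neumann strip, Dittrich and Kříž [6] proved existence and absence of bound states according to the direction of bending. Their results do not cover the pencil.

### 1.3. New results

**Theorem A (no concavity).** *For every depth profile as above, in both (N) and (O), we have $\mu>0$. The coast traps in each of the following cases.*

*(a) $\displaystyle\int\gamma>\frac{\alpha^2\ell^2}{(1-A)\mu}\int\gamma^2$.*

*(b) The coast is a cape and $\alpha^2\ell^2\bar\gamma(1+m\bar\gamma)<\mu$, where*
$$\bar\gamma=\max_\xi\frac1{2\ell}\int e^{-|\xi-\xi'|/\ell}\gamma(\xi')\,d\xi'.$$

Part (a) contains the theorem of [1], with a strictly smaller constant and no hypothesis on $\beta''$. Since $\bar\gamma\le\frac1{2\ell}\int\gamma$, part (b) covers every cape of small turning angle, however sharp.

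**Theorem B (no smallness).** *In (N), let $\beta'$ be nonincreasing. Then every cape with $\gamma\le1/\delta$ traps.*

This covers every cape allowed by the standing assumption of [1]. It does not follow from Theorem A. For example, take $\delta=1$ and $\beta=2b\eta$. As $b\to\infty$ one has $w\phi^2\to2\sin^2\pi\eta$ and $\alpha\sim\mu\sim b$. So $C_\beta$ and the constant in (a) both grow linearly in $b$, while Theorem B allows $0\le\gamma\le1$ for every $b$.

**Theorem C (converse).** *In (N), suppose either that $\beta'$ is nondecreasing, or that $\beta'>0$ on $[0,\delta]$ and $1/\beta'$ is concave. Then there is no spectrum outside $[-\Omega,\Omega]$ in each of the following cases.*

*(a) $\gamma\le0$.*

*(b) $\gamma=\varepsilon\gamma_0$, where $\int\gamma_0<0$ and $\varepsilon>0$ is sufficiently small.*

**Corollary.** *In (N), let $H=H_0e^{b\eta}$ or $H=H_0(\eta+\eta_*)^s$, with all parameters positive. Suppose the coast does not cross itself, $\delta|\gamma|<1$, and $\gamma$ does not change sign. Then the coast traps if and only if it is a cape.*

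The corollary is immediate from Theorems B and C.

## 2. Preliminaries

**Lemma 1.** *The maximum of the essential spectrum is $\Omega$. Hence the coast traps if and only if $Q:=L_\gamma-\Omega^{-1}M$ takes a negative value on $\mathcal H$.*

For (N) this is in [1]. The following proof covers (O) as well.

*Proof.* The Fourier transform in $\xi$ gives the sharp inequality $M\le\Omega L_0$. Take a compactly supported near-extremiser and infinitely many disjoint translates of it along the straight part of the coast. This shows that the maximum of the essential spectrum is at least $\Omega$.

Conversely, let $\Phi_n\rightharpoonup0$ with $L_\gamma[\Phi_n]=1$. Choose a smooth $\chi_1(\xi)\in[0,1]$ that vanishes on $\operatorname{supp}\gamma$ and equals $1$ for large $|\xi|$. In (N) put $\chi_2=1$. In (O), given $\varepsilon>0$, choose $\chi_2(\eta)\in[0,1]$ of bounded support, equal to $1$ on $[0,\delta]$, with $|\chi_2'|\le\varepsilon/\eta$.

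Put $\tilde\Phi_n=\chi_1\chi_2\Phi_n$. By Rellich's theorem, $\Phi_n\to0$ in $L^2$ on bounded sets, so $M[\Phi_n]-M[\tilde\Phi_n]\to0$. Using also Hardy's inequality in $\eta$,
$$L_0[\tilde\Phi_n]^{1/2}=L_\gamma[\tilde\Phi_n]^{1/2}\le1+C\varepsilon+o(1).$$
Hence $\limsup M[\Phi_n]\le\Omega$, and Weyl's criterion finishes the proof. ∎

**The cut-off mode.** For fixed $k$, the numerator in (1) is compact relative to the denominator. So the inner supremum is attained, at a nonnegative function. This supremum is positive, continuous in $k$, and $O(\min(k,1/k))$. Hence a maximiser $(\alpha,\phi)$ exists.

All our statements are invariant under dilation, so **from now on $\alpha=1$**. The Euler equation is
$$\phi''=\beta'\phi'+(1-\beta'/\Omega)\phi.$$
By ODE uniqueness, $\phi'(0)>0$ and $\phi>0$ for $\eta>0$. Put
$$\sigma=w\phi^2,\qquad U=\frac{\phi'}\phi,\qquad B=\frac{\beta'}{2\Omega},\qquad \langle f\rangle=\int_I f\sigma\,d\eta .$$
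Then $U(0+)=+\infty$. In (N) we have $U(\delta)=0$, and in (O) we have $U=-1$ on $[\delta,\infty)$. The Euler equation gives
$$U'=1-U^2-2B(1-\Omega U),\qquad \sigma'=2\sigma(U-\Omega B),\qquad(\sigma U)'=\sigma(U^2+1-2B).\tag2$$

Stationarity of (1) in $k$ gives the first relation below. Integrating $(\sigma U)'$ and $\sigma'$ over $I$ gives the other two:
$$\langle U^2\rangle=1,\qquad\langle B\rangle=1,\qquad\langle U\rangle\ge\Omega.\tag3$$

Define
$$F(\eta)=\int_0^\eta\sigma(U^2-1),\qquad N(\eta)=2\int_0^\eta\sigma(B-1).$$
In both problems $F(\delta)=0$. By (2) and an integration by parts,
$$F=\sigma U+N,\qquad \mu=\langle\eta(1-U^2)\rangle=\int_0^\delta F.\tag4$$
In this notation,
$$Q[\Phi]=\iint w\Big(p^{-1}|\Phi_\xi|^2+p|\Phi_\eta|^2-2B\operatorname{Im}(\bar\Phi\Phi_\xi)\Big).\tag5$$

## 3. Proof of Theorem A

In [1], concavity of $\beta$ is used to prove $\mu>0$. The next lemma replaces that argument.

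**Lemma 2.** *We have $\Omega<1$. There is $\eta_1\in(0,\delta)$ such that $U\ge1$ on $(0,\eta_1]$ and $|U|\le1$ on $[\eta_1,\delta]$. Consequently $F\ge0$ and $\mu>0$.*

*Proof.* Write the first equation of (2) in two ways:
$$(U+1)'=(1-U+2\Omega B)(U+1)-2(1+\Omega)B,$$
$$(U-1)'=(-1-U+2\Omega B)(U-1)-2(1-\Omega)B.$$
So there are positive integrating factors $E_\pm$ on $(0,\delta]$ with
$$\big(E_\pm(U\pm1)\big)'=-2(1\pm\Omega)BE_\pm.$$

The function $E_+(U+1)$ is nonincreasing and is nonnegative at $\delta$. Hence $U\ge-1$.

The function $E_-(U-1)$ is monotone, positive near $0$ and negative at $\delta$. So it is nonincreasing and nonconstant. This gives $\Omega<1$ and the point $\eta_1$.

It follows that $F$ is nondecreasing on $[0,\eta_1]$ and nonincreasing on $[\eta_1,\delta]$. It vanishes at both ends and is positive for small $\eta>0$. Now use (4). ∎

The trial functions below use the long cut-off of Goldstone and Jaffe [7], as in [1, 6], but with a phase adapted to the curvature.

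**Lemma 3.** *Let $c\in\mathbb R$. Let $a(\xi)$ be smooth and real, with $a$ and $a'$ decaying exponentially. The coast traps if*
$$\int\Big\langle p\,a^2+\frac{(\eta-c)^2(\gamma-a')^2}{p}\Big\rangle d\xi<\mu\int\gamma .\tag6$$

*Proof.* Put $\Theta=\xi+c\int_0^\xi\gamma+(\eta-c)a$. Let $\Phi_n=\chi(\xi/n)\phi(\eta)e^{i\Theta}$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. By (5),
$$Q[\Phi_n]=\int\chi(\xi/n)^2\Big\langle p(U^2-1)+pa^2+\frac{(\Theta_\xi-p)^2}p+2(1-B)\Theta_\xi\Big\rangle d\xi+O(1/n).$$
Here $\Theta_\xi-p=(c-\eta)(\gamma-a')$ and $\langle p(U^2-1)\rangle=-\mu\gamma$. Also $\langle(1-B)\Theta_\xi\rangle=a'\langle(1-B)\eta\rangle$, which has integral zero. So $Q[\Phi_n]$ tends to the left side of (6) minus the right side. Apply Lemma 1. ∎

For part (a), take $a=0$ and $c=m$, and use $p\ge1-A$.

For part (b), let $\gamma_1=\gamma*\frac1{2\ell}e^{-|\cdot|/\ell}$. Then $\gamma_1-\ell^2\gamma_1''=\gamma$ and $0\le\gamma_1\le\bar\gamma$. Take $c=m$ and $a=-\ell^2\gamma_1'$, so that $\gamma-a'=\gamma_1$. Since $\int a^2a'=0$, we have $\int\langle p\rangle a^2=\int(1+m\gamma_1)a^2$. As $p\ge1$, the left side of (6) is at most
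$$(1+m\bar\gamma)\ell^2\int(\ell^2\gamma_1'^2+\gamma_1^2)=(1+m\bar\gamma)\ell^2\int\gamma\gamma_1\le\ell^2\bar\gamma(1+m\bar\gamma)\int\gamma .$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $I=(0,\delta)$, $B$ is nonincreasing, and $0\le\gamma\le1/\delta$. In particular
$$\frac\gamma p\le\frac1{\delta+\eta}.\tag7$$
Put $S=\sqrt{1-\Omega^2}$. We use different trial functions for $\Omega^2\le4/5$ and for $\Omega^2\ge4/5$.

### 4.1. The case $\Omega^2\le4/5$

Put
$$r=\delta+\eta,\qquad r_0=\langle1/r\rangle^{-1},\qquad t=\frac{r_0}{2\delta}\in(\tfrac12,1),\qquad v=\Big\langle\frac{(r-r_0)^2}r\Big\rangle=\langle r\rangle-r_0 .$$
By (7) and Lemma 3 with $a=0$ and $c=r_0-\delta$, it suffices to prove that $v<\mu$.

**Step 1: lower bounds for $\mu$.** The function $B-1$ is nonincreasing and has mean zero, so $N\ge0$. Put
$$N_0=\int_0^\delta N,\qquad N_+=\int_{\{U>0\}}N\le N_0.$$
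Write $U_+=\max(U,0)$. From (3), (4) and $F\ge0$,
$$\mu\ge\Omega+N_0,\qquad\mu\ge\langle U_+\rangle+N_+.\tag8$$

**Step 2: a kernel for $v$.** Let $K(\eta)=\int_0^\eta\sigma\,(r_0/r-1)$. Then $K(0)=K(\delta)=0$, $K\ge0$ and $\int_0^\delta K=v$. Put $\Sigma(\eta)=\int_0^\eta\sigma$. Since $t\le r_0/r\le2t$,
$$K\le(2t-1)\Sigma,\qquad K\le(1-t)(1-\Sigma).\tag9$$
Since $B$ is nonincreasing and $N(\delta)=0$,
$$N\ge2(B-1)\Sigma,\qquad N\ge2(1-B)(1-\Sigma).\tag{10}$$

**Step 3: a Prüfer angle.** Put
$$\Psi=\frac1S\arctan\frac{U-\Omega}S,\qquad \rho=\frac{1-\Omega U}{1-2\Omega U+U^2},\qquad d=\frac{1-S}{2S}.$$
Since $S\ge1/\sqrt5$, we have $d<1$. The first equation of (2) becomes
$$1=-\Psi'+2(1-B)\rho.\tag{11}$$
Substituting $U=\Omega+S\tan (S\Psi)$ gives
$$\rho=\frac12+\frac{S\cos(2S\Psi)-\Omega\sin(2S\Psi)}{2S}.$$
So $-d\le\rho\le1+d$. Moreover, $\rho<0$ only where $U>1/\Omega>0$.

Multiply (11) by $K$ and integrate over $(0,\delta)$. With $D:=\langle(\Psi-\langle\Psi\rangle)_+\rangle$, the first term is
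$$-\int K\Psi'=\big\langle\Psi\,(r_0/r-1)\big\rangle=\big\langle(\Psi-\langle\Psi\rangle)(r_0/r-t)\big\rangle\le tD.$$

We bound the second integrand, $2(1-B)\rho K$, by (9) and (10).

* Where $B\le1$, it is at most $(1-t)(1+d)N$.
* Where $B>1$ and $U>0$, it is at most $(2t-1)\,d\,N$.
* Where $B>1$ and $U\le0$, it is nonpositive.

Therefore
$$v\le h(t):=tD+(1-t)(1+d)N_0+(2t-1)\,d\,N_+ .$$
The function $h$ is affine and $\frac12<t<1$. So it suffices to prove
$$h(1)=D+d\,N_+\le\mu,\qquad 2h(\tfrac12)=D+(1+d)N_0<2\mu.\tag{12}$$

**Step 4: two bounds for $D$.** By (3), $\langle(U-\Omega)^2\rangle\le S^2$. The function $y\mapsto\arctan^2\sqrt y$ is increasing and concave, because its derivative $\frac{\arctan\sqrt y}{\sqrt y\,(1+y)}$ is positive and decreasing. Jensen's inequality gives $\langle\Psi^2\rangle\le\big(\frac{\pi}{4S}\big)^2$. Hence
$$D=\tfrac12\big\langle|\Psi-\langle\Psi\rangle|\big\rangle\le\frac\pi{8S}.\tag{13}$$

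Next, let $E$ be the indicator of $\{\Psi>\langle\Psi\rangle\}$. Both $E$ and $U-S^2\Psi$ are nondecreasing functions of $U$, so their covariance with respect to $\sigma\,d\eta$ is nonnegative. Using also $\langle U\rangle\ge\Omega$, we get
$$S^2D=S^2\operatorname{Cov}(\Psi,E)\le\operatorname{Cov}(U,E)\le\langle(U-\Omega)_+\rangle .$$

If $\Omega\le\frac12$, then for all real $u$,
$$(u-\Omega)_+\le S^2u_++\Omega^2u(\Omega u-1).$$
This is clear for $u\le0$. For $u\ge0$ the right side equals $(S^2-\Omega^2)u+\Omega^3u^2\ge0$, and it exceeds $u-\Omega$ by $\Omega(\Omega u-1)^2$. By (3), $\langle U(\Omega U-1)\rangle\le0$. Thus
$$D\le\langle U_+\rangle\qquad\text{if }\Omega\le\tfrac12.\tag{14}$$

**Step 5: proof of (12).** Suppose $\frac12\le\Omega\le2/\sqrt5$. Then $\Omega S\ge\frac25>\frac\pi8$, so $D<\Omega$ by (13). Both inequalities in (12) follow from $\mu\ge\Omega+N_0$ and $d<1$.

Suppose $\Omega<\frac12$. The first inequality in (12) follows from (14) and (8). In particular $D\le\mu$. Also $D<\frac12$ by (13), and
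$$d=\frac{\Omega^2}{2S(1+S)}<\Omega<\frac12.$$

* If $N_0\le1$, then $D+(1+d)N_0<\mu+N_0+\Omega\le2\mu$.
* If $N_0>1$, then $D+d\,N_0<N_0$, so $D+(1+d)N_0<2N_0\le2\mu$.

This settles the case $\Omega^2\le4/5$.

### 4.2. The case $\Omega^2\ge4/5$

We first show that $B$ cannot be nearly constant on a long interval. This uses the fact that $\Omega$ is the maximum in (1) over all wavenumbers.

**Lemma 4.** *Let $\mathbb E$ be the expectation for any probability measure on $[0,\delta]$ with $\bar B:=\mathbb EB\ge1$. Let $\Gamma=-\operatorname{Cov}(\eta,B)$ for this measure. Then*
$$\frac{\operatorname{Var}\eta}\delta\le\frac\pi{3S}+\frac{4\Gamma}S .$$

*Proof.* Choose $\eta_0$ with $B(\eta_0)=\bar B$. The set $J=\{|B-\bar B|\le S/4\}$ is an interval of positive length containing $\eta_0$. Let $u$ be the first Dirichlet eigenfunction of $J$, extended by zero and normalised in $L^2(d\eta)$. Thus $\|u'\|=\pi/|J|$.

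Test (1) with $\psi=w^{-1/2}u$ and $k=\int Bu^2>0$. This gives $2k^2\le\|u'+\Omega Bu\|^2+k^2$. The function $u'+\Omega(B-k)u$ is orthogonal to $u$, so
$$\|u'+\Omega Bu\|^2=\Omega^2k^2+\|u'+\Omega(B-k)u\|^2 .$$
Hence $Sk\le\pi/|J|+\Omega\|(B-k)u\|$. On the other hand,
$$(k-\bar B)^2+\|(B-k)u\|^2=\|(B-\bar B)u\|^2\le(S/4)^2.$$
By the Cauchy–Schwarz inequality and $S^2+\Omega^2=1$,
$$S\le S\bar B\le\frac\pi{|J|}+S|k-\bar B|+\Omega\|(B-k)u\|\le\frac\pi{|J|}+\frac S4 .$$
So $|J|\le4\pi/(3S)$.

Let $y=\operatorname{dist}(\eta,J)$. Since $|J|+y\le\delta$, the squared distance from $\eta$ to the midpoint of $J$ is at most
$$(|J|/2+y)^2=|J|^2/4+y(|J|+y)\le\delta\,(|J|/4+y).$$
Thus $\operatorname{Var}\eta/\delta\le\pi/(3S)+\mathbb Ey$. Finally, monotonicity of $B$ gives
$$\Gamma=\mathbb E\big[(\bar B-B)(\eta-\eta_0)\big]\ge\frac S4\,\mathbb Ey. \qquad ∎$$

**The trial function.** Put $\lambda=1-S/2$ and
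$$a(\xi)=\lambda\Big(\int_{-\infty}^\xi\gamma-\frac12\int_{\mathbb R}\gamma\Big),\qquad\nu(\xi)=1-\cos a(\xi).$$
Since $\int\gamma\le\pi$, we have $|a|<\pi/2$ and $0\le\nu<1$.

For each $\xi$, let $\mathbb E$ be the expectation for the probability measure proportional to $\sigma e^{-2\nu\eta}d\eta$. Put
$$c(\xi)=\mathbb E\eta,\qquad\tau=\tfrac S2(c-\eta),\qquad\tilde p=p+\gamma\tau=1+\gamma\big(\tfrac S2c+\lambda\eta\big).$$
Define
$$\Phi=\phi(\eta)\exp\big(\zeta(\xi)+\eta(e^{ia}-1)\big),\qquad\text{where }\ \zeta'=ie^{ia}\big(1+\tfrac S2c\gamma\big).$$
This choice is modelled on the zero modes of the two-dimensional Pauli operator [8], with curvature in the role of the magnetic field.

We have $\Phi_\xi=ie^{ia}\tilde p\,\Phi$ and $\Phi_\eta=(U-1+e^{ia})\Phi$. Write $w|\Phi|^2=\sigma W$. Then
$$W=e^{2\operatorname{Re}\zeta-2\nu\eta},\qquad W_\xi=-2\tilde p\sin a\;W.$$
For large positive $\xi$, $\sin a$ is a positive constant, and for large negative $\xi$ it is a negative constant. So $\Phi$ decays exponentially and belongs to $\mathcal H$.

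**Computation of $Q[\Phi]$.** By (5),
$$Q[\Phi]=\iint\sigma W\Big[p\big(U^2+2\nu(1-U)\big)+\frac{\tilde p^2}p-2B\tilde p(1-\nu)\Big].$$
By (2), $\partial_\eta(\sigma UW)=\sigma W(U^2+1-2B-2\nu U)$, and $\sigma U$ vanishes at $0$ and at $\delta$. Integrating by parts in $\eta$, we may therefore replace the first term in the bracket by $-\gamma U+p(2B-1+2\nu)$.

Now use $p=\tilde p-\gamma\tau$ and $\tilde p^2/p=p+2\gamma\tau+\gamma^2\tau^2/p$. This gives
$$Q[\Phi]=\iint\sigma W\Big[2\nu(1+B)\tilde p-\gamma U+2\gamma\tau(1-\nu-B)+\frac{\gamma^2\tau^2}p\Big].$$
For fixed $\eta$, integration by parts in $\xi$ gives
$$\int2\nu\tilde pW\,d\xi=-\int\tan(a/2)\,W_\xi\,d\xi=\int\frac{\lambda\gamma}{2-\nu}W\,d\xi.$$
Therefore
$$Q[\Phi]=\int\gamma(\xi)\Big(\int_0^\delta\sigma W\,d\eta\Big)\mathcal I(\xi)\,d\xi,$$
where
$$\mathcal I=\mathbb E\Big[\frac{\lambda(1+B)}{2-\nu}-U+2\tau(1-\nu-B)+\frac{\gamma\tau^2}p\Big].$$
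It remains to show that $\mathcal I(\xi)<0$ for every $\xi$.

**The first two terms of $\mathcal I$.** Both $B$ and $e^{-2\nu\eta}$ are nonincreasing, so Chebyshev's inequality gives $\bar B=\mathbb EB\ge\langle B\rangle=1$. Integrating
$$(\sigma e^{-2\nu\eta})'=2\sigma e^{-2\nu\eta}(U-\Omega B-\nu)$$
gives $\mathbb EU\ge\nu+\Omega\bar B$. Since $\Omega\ge2/\sqrt5$,
$$1-\Omega=S\sqrt{\frac{1-\Omega}{1+\Omega}}\le(\sqrt5-2)S.\tag{15}$$
In particular $\lambda\le\Omega$, so $\lambda/(2-\nu)-\Omega\le0$. Using $\bar B\ge1$ and $2/(2-\nu)\le1+\nu$, we obtain
$$\frac{\lambda(1+\bar B)}{2-\nu}-\mathbb EU\le\frac{2\lambda}{2-\nu}-\nu-\Omega\le\lambda-\Omega .$$

**The last two terms of $\mathcal I$.** Since $\mathbb E\tau=0$, the third term has expectation $-S\Gamma$. By (7) and Lemma 4, the fourth has expectation at most
$$\frac{S^2}{4}\,\frac{\operatorname{Var}\eta}{\delta}\le\frac{\pi S}{12}+S\Gamma.$$

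Adding these bounds and using (15),
$$\mathcal I\le1-\Omega-\frac S2+\frac{\pi S}{12}\le S\Big(\sqrt5-2+\frac\pi{12}-\frac12\Big)<0,$$
because $\sqrt5-2<0.237$ and $\pi/12<0.262$. So $Q[\Phi]<0$, and Lemma 1 completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

**Step 1: a ground-state identity.** Let $\Phi$ be smooth, of bounded support, and zero near $\eta=0$. Such functions are dense in $\mathcal H$. Write $\Phi=\phi g$ and $Yg=-ip^{-1}g_\xi-g$. By (2), the integrand of (5) equals
$$p\sigma\big(|g_\eta|^2+|Yg|^2\big)-N'\,p\operatorname{Re}(\bar gYg)+p\,\partial_\eta(\sigma U|g|^2).$$
An integration by parts in $\xi$ shows that
$$\frac d{d\eta}\int p\operatorname{Re}(\bar gYg)\,d\xi=\int\big(2p\operatorname{Re}(\bar g_\eta Yg)-\gamma|g|^2\big)d\xi.$$
Both $N$ and $\sigma U$ vanish at $0$ and at $\delta$. Integrating by parts in $\eta$ and using (4), we get
$$Q[\Phi]=\iint p\Big[\sigma\big(|g_\eta|^2+|Yg|^2\big)+2N\operatorname{Re}(\bar g_\eta Yg)\Big]-\iint\gamma F|g|^2.\tag{16}$$

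**Step 2: $|N|\le(1-\kappa)\sigma$ for some $\kappa>0$.** Since $N/\sigma\to0$ as $\eta\to0$, it suffices to prove that $\sigma\pm N>0$ on $(0,\delta]$.

Consider $\sigma+N$. On $(0,\eta_1]$,
$$(\sigma+N)'=2\sigma\big(U-1+(1-\Omega)B\big)\ge0,$$
with strict inequality near $0$. On $[\eta_1,\delta]$ we have $\sigma+N=F+\sigma(1-U)$, a sum of nonnegative terms. The first is positive on $[\eta_1,\delta)$, because $F$ is nonincreasing there and $F'(\delta)<0$. The second is positive at $\delta$. So $\sigma+N>0$.

Consider $\sigma-N$. If $B$ is nondecreasing, then $N\le0$ and we are done. Suppose instead that $1/B$ is concave. We have $(\sigma-N)'=2\sigma z$, where $z=1+U-(1+\Omega)B$. The function $z$ is locally Lipschitz on $(0,\delta)$, and by (2),
$$z'=(2-z-2B)z+(1+\Omega)B^2\big[(1/B)'-(1-\Omega)\big]\quad\text{a.e.}$$
The square bracket is nonincreasing. So $z$, multiplied by a positive integrating factor, is first nondecreasing and then nonincreasing; either phase may be absent.

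Since $z(0+)=+\infty$, the function $z$ is positive on an initial interval and nonpositive on the rest, if any. Thus $\sigma-N$ first increases strictly from $0$, and afterwards is nonincreasing. Its final value is $\sigma(\delta)>0$. So $\sigma-N>0$.

**Step 3: conclusion.** By (16) and Step 2,
$$Q[\Phi]\ge\kappa\iint p\sigma\big(|g_\eta|^2+|Yg|^2\big)-\iint\gamma F|g|^2 .$$
Since $F\ge0$, this proves (a).

For (b), put $u=|g|$. Then $|g_\eta|\ge|u_\eta|$ and $|Yg|\ge|u_\xi|/p$. Also $\sigma\ge\text{const}\cdot\eta^2$. Let $P=(-R,R)\times(0,\delta)$, where $\operatorname{supp}\gamma_0\subset(-R,R)$. For small $\varepsilon$,
$$Q[\Phi]\ge\kappa'\iint_P\eta^2|\nabla u|^2-\varepsilon\iint_P\gamma_0Fu^2,$$
with $\kappa'>0$ independent of $\varepsilon$.

Let $u_P$ be the mean of $u$ over $P$, and put $X=\|u-u_P\|_{L^2(P)}$. On a bounded Lipschitz domain one has the weighted Poincaré inequality $X\le C\|\operatorname{dist}(\cdot,\partial P)\nabla u\|_{L^2(P)}$ [9]. Hence $X^2\le C^2\iint_P\eta^2|\nabla u|^2$. On the other hand, since $\mu\int\gamma_0<0$,
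$$\iint_P\gamma_0Fu^2\le u_P^2\,\mu\int\gamma_0+C_1u_PX+C_1X^2\le C_2X^2 .$$
So $Q\ge0$ for all sufficiently small $\varepsilon$. ∎

## 6. Limits of the results

Theorem A removes log-concavity and Theorem B removes smallness for capes. We do not claim that both hypotheses can be removed at once. Theorems B and C are proved for problem (N) only. Theorem C says nothing about eigenvalues embedded in $[-\Omega,\Omega]$.
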